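# Monodromy of supersingular abelian surfaces over $\mathbb Q_p$ via the Klein quadric

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p\ge7$, M. Chen classified the filtered $\varphi$-modules $D$ of abelian surfaces over $\mathbb Q_p$ with supersingular good reduction, and computed the neutral components of their monodromy groups. We give a short proof of both results. The classification reduces to normal forms for two $2\times2$ matrices. The monodromy is read off from one quadratic space of dimension at most four: the span of the Frobenius iterates of the Hodge line in $\Lambda^2D$.

## 1. Introduction

Fix a prime $p\ge7$. Put $k=\mathbb Q_p$ and $K=\overline{\mathbb Q}_p$, and let $v$ be the $p$-adic valuation. Let $\mathcal S$ be the class of filtered $\varphi$-modules of the Tate modules $V_p(A)$, where $A/k$ is an abelian surface with supersingular good reduction. We use the contravariant normalization. Thus an object of $\mathcal S$ is a four-dimensional space $D$ with an automorphism $\varphi$ and a filtration
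$$D=\mathrm{Fil}^0\supset L=\mathrm{Fil}^1\supset\mathrm{Fil}^2=0,\qquad\dim L=2.$$
Let $H\subset\mathrm{GL}(D)$ be its Tannakian group. Over $K$, it is isomorphic to the Zariski closure of the Galois image on $V_p(A)$.

### Statement

For $2\times2$ matrices $M,N$, let $D(M,N)$ be $k^4$ with
$$\varphi=\begin{pmatrix}0&M\\ I&N\end{pmatrix},\qquad L=\langle e_1,e_2\rangle .$$
Let $\epsilon\in\{0,\pm1\}$, $\epsilon'=\pm1$ and $a',a,b\in k$ with $ab\ne-1$. Chen's modules are
$$D^{prod}_{\epsilon'}=D(\epsilon'pI,\,0),\qquad D^{\epsilon,iso}_{\epsilon'}=D\left(\epsilon'pI,\begin{pmatrix}0&-(\epsilon+2\epsilon')p\\1&0\end{pmatrix}\right),$$
$$D^{\epsilon,\mu}_{(a,b)}=D\left(\begin{pmatrix}0&-p^2\\1&c\end{pmatrix},\begin{pmatrix}a&ac+bp^2\\ b&-a\end{pmatrix}\right),\qquad c=-\frac{a^2+\epsilon p+b^2p^2}{ab+1},$$
and $D^{\epsilon,\nu}_{a'}$, which is $k^4$ with $L=\langle e_1,e_2\rangle$ and
$$\varphi e_1=-p^2e_2+(a'-\epsilon p)e_4,\quad\varphi e_2=e_3,\quad\varphi e_3=e_4,\quad\varphi e_4=e_1-a'e_3 .$$

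**Theorem A.** *All these modules belong to $\mathcal S$. Every object of $\mathcal S$ is isomorphic to one of the following:*

- *$D^{prod}_{\epsilon'}$ or $D^{\epsilon,iso}_{\epsilon'}$;*
- *$D^{\epsilon,\nu}_{a'}$ with $a'\in\epsilon p+p^2\mathbb Z_p$;*
- *$D^{\epsilon,\mu}_{(a,b)}$ with either $v(a)\ge1$ and $v(b)\ge0$, or $v(a)=v(b)+1$.*

The characteristic polynomial of $\varphi$ is always
$$f_\epsilon=X^4+\epsilon pX^2+p^2,$$
where $\epsilon=-2\epsilon'$ for $D^{prod}_{\epsilon'}$. If $D=L\oplus\varphi L$, write $\varphi^2x=Mx+\varphi Nx$ for $x\in L$, with $M,N\in\mathrm{End}(L)$. Then $D\cong D(M,N)$, and we put $c=\operatorname{tr}M$. If $L\cap\varphi L\neq0$, we put $c=\infty$.

**Theorem B.** *For $D\in\mathcal S$, the group $H^\circ_K$ is given by the following table.*

| Condition | $H^\circ_K$ | Modules in the list of Theorem A |
|---|---|---|
| $\varphi^2L=L$ | $\mathbf G_m^2$ | $D^{prod}_{\epsilon'}$ and $D^{\epsilon,\mu}_{(0,0)}$ |
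| $\varphi^2L\ne L$, $c=-\epsilon p$ | $\mathbf G_a^2\rtimes\mathbf G_m^2$ | $D^{\epsilon,\mu}_{(a,b)}$ with $c=-\epsilon p$, $(a,b)\ne(0,0)$ |
| $\varphi^2L\ne L$, $c=\pm2p$ | $\mathrm{GL}_2$ | $D^{\epsilon,iso}_{\epsilon'}$ |
| $\epsilon=0$, $c=\infty$ | $\mathbf G_m^3$ | $D^{0,\nu}_0$ |
| otherwise | $\mathrm{GL}_2\times_{\det}\mathrm{GL}_2$ | all others |

*In the second row, $(s,t)\in\mathbf G_m^2$ acts on $\mathbf G_a^2$ by the characters $s/t$ and $t/s$.*

These are Theorems 1 and 2 of [C]. Two points in the printed Theorem 2 need care.

1. The action on $\mathbf G_a^2$ is written there as $\mathrm{diag}(s,t)$. This must mean conjugation on off-diagonal matrices, as in the explicit group of [C, §4]. The characters $s,t$ would give a group with trivial centre, whereas $H^\circ$ contains the scalars.
2. The answer for $D^{\epsilon,\nu}_{a'}$ is stated there for all $a'\in k$, but it has exceptions outside the range of Theorem A. Put $r=a'-\epsilon p$. Theorem B and formula (2) below give $\mathrm{GL}_2$ if $r=\pm p$, and $\mathbf G_a^2\rtimes\mathbf G_m^2$ if $r^2+\epsilon pr+p^2=0$. For every other $a'$ they give the printed answer.

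### Previous work and what is new

Serre [Se] treated elliptic curves. Volkov characterized the filtered modules of abelian varieties over $\mathbb Q_p$ [V1] and found non-semisimple supersingular examples [V2, §3]. To my knowledge, Chen's is the only previous proof of Theorems A and B. It obtains the classification from Wintenberger's refined Hodge decomposition [W] and an analysis of adapted lattices. It then applies Pink's density theorem [P] and computes, family by family, the Lie algebra generated by explicit conjugates of the Hodge cocharacter.

What is new here is the proof. It needs no lattices, no refined decomposition and no density theorem, and its monodromy computation does not use the matrices of the families. Let $T\subset\Lambda^2D$ be spanned by the Frobenius iterates of $\Lambda^2L$. We show that
$$\operatorname{Lie}H=k\oplus\Lambda^2T\qquad\text{unless }\epsilon=0\text{ and }c=\infty .$$
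The exterior square also supplies the polarization and explains the exceptional values of $c$.

The families, their block form and the invariant $c$ are Chen's. Studying an abelian surface through $\Lambda^2H^1$ is classical [Sh, O], and our use of $T$ is modelled on Zarhin's use of the transcendental part of a K3 surface [Za]. No result of [C] is assumed. The proof occupies §§2–5. Section 6 recovers further results of [C] and is not needed for Theorems A and B.

## 2. Standard inputs

We use three general facts, all of which are also used in [C].

**(I) Volkov's criterion** [V1, Cor. 5.9]. An admissible filtered $\varphi$-module over $k$ with filtration jumps $0,1$ comes from an abelian variety with good reduction if and only if:

- $\varphi$ is semisimple and its characteristic polynomial is a $p$-Weil polynomial;
- there is a *polarization*: a nondegenerate alternating form $\beta$ with $\beta(\varphi x,\varphi y)=p\beta(x,y)$ for which $\mathrm{Fil}^1$ is totally isotropic.

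A $p$-Weil polynomial is monic and integral, has all complex roots of absolute value $\sqrt p$, and contains $X^2-p$ to an even power. The reduction is supersingular exactly when every root is $\sqrt p$ times a root of unity.

**(II) Tannakian formalism** [CF, DM]. The objects $X$ of the Tannakian category generated by $D$ are the representations of $H$, and Frobenius is an element of $H(k)$. For a Frobenius-stable subspace $U\subset X$, put
$$t_H(U)=\sum_i i\dim\mathrm{gr}^iU,\qquad t_N(U)=v(\det\varphi|_U).$$
Then $t_H(U)\le t_N(U)$, with equality if and only if $U$ is a subobject, that is, $H$-stable.

**(III) Splitting.** Some cocharacter $\mathbf G_m\to H$ over $k$ splits the filtration on every such $X$. This holds for any filtered fibre functor with smooth group [Zi, Thm. 1.3]. Any choice will do.

We also use the Klein correspondence. After choosing a generator of $\Lambda^4D$, the wedge product is a nondegenerate symmetric form $(\ ,\ )$ on $W=\Lambda^2D$. Its isotropic lines are the lines $\Lambda^2U$ for planes $U\subset D$. The natural map $\mathfrak{sl}(D)\to\mathfrak{so}(W)$ is an isomorphism.

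## 3. Normal forms

**Lemma 1.** *The supersingular $p$-Weil polynomials of degree four are the $f_\epsilon$ with $\epsilon\in\{0,\pm1,\pm2\}$.*

*Proof.* Let $\pi$ be a root of such a polynomial. The root of unity $\pi^2/p$ has degree at most $4<p-1$, so its order is prime to $p$. Hence $\mathbb Q(\pi^2)$ is unramified at $p$ and does not contain $\pi$. So $-\pi$ is conjugate to $\pi$, and the polynomial is even.

Pairing complex conjugate roots, and using the parity condition on $X^2-p$, shows that the constant term is $p^2$. So the polynomial is $f_\epsilon$, where $\epsilon$ is rational and is a sum of two roots of unity. Thus $\epsilon\in\mathbb Z$ and $|\epsilon|\le2$. Conversely, for these $\epsilon$ the parity condition holds and the roots satisfy $\pi^{24}=p^{12}$. ∎

All roots of $f_\epsilon$ have valuation $1/2$. So a nonzero proper $\varphi$-stable subspace is a plane with $t_N=1$, and admissibility means simply that $\varphi L\ne L$.

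Call $(D,\varphi,L)$ a *candidate* if $\varphi$ is semisimple with characteristic polynomial one of these $f_\epsilon$, and $L$ is a plane with $\varphi L\ne L$. By (I), $\mathcal S$ consists of the candidates that have a polarization.

**Proposition 2.** *Theorem A holds with $\mathcal S$ replaced by the class of candidates.*

*Proof.* The characteristic polynomial of $D(M,N)$ is $\det(X^2-XN-M)$, which expands to
$$X^4-(\operatorname{tr}N)X^3+(\det N-\operatorname{tr}M)X^2+(\operatorname{tr}M\operatorname{tr}N-\operatorname{tr}MN)X+\det M .$$
It equals $f_\epsilon$ exactly when
$$\operatorname{tr}N=\operatorname{tr}MN=0,\qquad\det M=p^2,\qquad\det N=c+\epsilon p. \tag{1}$$
The three block families satisfy (1). In $D^{\epsilon,\nu}_{a'}$, the vector $e_2$ is cyclic and is killed by $f_\epsilon(\varphi)$. Semisimplicity holds because $f_\epsilon$ is separable for $|\epsilon|\le1$, and $\varphi^2=\epsilon'p$ on $D^{prod}_{\epsilon'}$. In each case $\varphi e_2\notin L$. So all the modules are candidates.

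Put $r=a'-\epsilon p$. If $r=0$, then $D^{\epsilon,\nu}_{a'}$ has $c=\infty$. Otherwise, computing $\varphi^2e_1$ and $\varphi^2e_2$ gives
$$M=\begin{pmatrix}r&0\\0&p^2/r\end{pmatrix},\qquad N=\begin{pmatrix}0&1/r\\-r(c+\epsilon p)&0\end{pmatrix},\qquad c=r+\frac{p^2}r. \tag{2}$$

Now let $D$ be any candidate. Suppose first that $0\ne x\in L\cap\varphi L$. Since $\varphi$ has no eigenvector, $L=\langle\varphi^{-1}x,x\rangle$. The stable subspace $k[\varphi]x$ strictly contains $L$, so $x$ is cyclic. Hence $f_\epsilon$ is separable, so $|\epsilon|\le1$, and $D$ is determined by $\epsilon$. Therefore $D\cong D^{\epsilon,\nu}_{\epsilon p}$.

Otherwise $D=D(M,N)$, and we may conjugate $M$ and $N$ simultaneously. If $\epsilon=\pm2$, then $\varphi^2$ is scalar and $D\cong D^{prod}_{-\epsilon/2}$. For $|\epsilon|\le1$ there are three cases.

*$M$ is scalar.* By (1), $M=\epsilon'pI$ and $N$ has characteristic polynomial $X^2+(\epsilon+2\epsilon')p$. Putting $N$ in companion form gives $D^{\epsilon,iso}_{\epsilon'}$.

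*$v(c)\le0$.* By its Newton polygon, $X^2-cX+p^2$ has distinct roots $r,p^2/r\in k$ with $v(r)\ge2$. Diagonalize $M$. By (1), $N$ is then antidiagonal with determinant $c+\epsilon p\ne0$. Rescaling one basis vector gives (2), so $D\cong D^{\epsilon,\nu}_{\epsilon p+r}$.

*$M$ is not scalar and $v(c)\ge1$.* Put $M$ in companion form. The trace conditions give $N=\left(\begin{smallmatrix}a&ac+bp^2\\ b&-a\end{smallmatrix}\right)$ for some $a,b$. The condition on $\det N$ reads
$$a^2+\frac cp\,a\,(pb)+(pb)^2=-(c+\epsilon p). \tag{3}$$
If $ab=-1$, this gives $f_\epsilon(a)=0$, which is impossible. So we can solve (3) for $c$, and $D\cong D^{\epsilon,\mu}_{(a,b)}$. Suppose $v(a)\ne v(pb)$. Then the left side of (3) has valuation $2\min(v(a),v(pb))$, while the right side lies in $p\mathbb Z_p$. Hence $v(a)\ge1$ and $v(b)\ge0$. ∎

We can now match the first and last columns of Theorem B.

- The equality $\varphi^2L=L$ holds exactly when $c\ne\infty$ and $N=0$. In the $\mu$-family this means $a=b=0$.
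- The $\mu$-family never has $c=\pm2p$, since (3) would give $(a\pm pb)^2=-(\epsilon\pm2)p$, which has odd valuation.
- The module $D^{\epsilon,iso}_{\epsilon'}$ has $c=2\epsilon'p$ and $N\ne0$.
- In the $\nu$-family with $r\in p^2\mathbb Z_p$, either $r=0$ and $c=\infty$, or $v(c)\le0$.

## 4. The exterior square

Let $D$ be a candidate, and let $\ell$ span $\Lambda^2L\subset W$. Put
$$F=p^{-1}\Lambda^2\varphi,\qquad T=k[F]\,\ell,\qquad\gamma_i=(\ell,F^i\ell).$$
Since $\det\varphi=p^2$ and $\varphi^{24}=p^{12}$, the map $F$ is an isometry with $F^{24}=1$. The eigenvalues of $\varphi$ are $\pm\pi,\pm p/\pi$, so $F$ has characteristic polynomial
$$(X-1)^2(X+1)^2(X^2-\epsilon X+1).$$
Put $W_\pm=\ker(F\mp1)$. These subspaces are nondegenerate. We also have
$$[\gamma_1:\gamma_2]=[p:c+\epsilon p], \tag{4}$$
read as $[0:1]$ when $c=\infty$. Indeed, in $D(M,N)$ with the standard generators, $\gamma_1=1/p$ and $\gamma_2=\det N/p^2$. If $c=\infty$, then $L=\langle\varphi^{-1}x,x\rangle$ with $x$ cyclic, so $\gamma_1=0\ne\gamma_2$.

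**Lemma 3.** *If $|\epsilon|\le1$, the planes $W_\pm$ are anisotropic.*

*Proof.* An isotropic line in $W_\pm$ gives a $\varphi$-stable plane in $D$ on which $\varphi$ has determinant $\pm p$. The trace of $\varphi$ on this plane is $\pi\pm p/\pi$ for some root $\pi$ of $f_\epsilon$. Its square is $(\pm2-\epsilon)p$, which is not a square in $k$. ∎

**Proof of Theorem A.** It remains to polarize every candidate. We claim that there is a vector
$$w\in W_+\cap\ell^\perp\qquad\text{with }(w,w)\ne0 .$$
For $|\epsilon|\le1$, any nonzero vector of $W_+\cap\ell^\perp$ works, by Lemma 3. For $\epsilon=\pm2$ we have $F^2=1$, and the projection $(\ell+F\ell)/2$ of $\ell$ to $W_+$ has square $\gamma_1/2\ne0$. Its orthogonal complement in $W_+$ is nonzero and nondegenerate, so it contains such a $w$.

Put $\beta(x,y)=(w,x\wedge y)$. This alternating form is nondegenerate because $(w,w)\neq0$. It vanishes on $L$ because $w\perp\ell$, and $\varphi$ multiplies it by $p$ because $Fw=w$. ∎

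**Proposition 4.** *The pair $(\dim T,\ \text{rank of the form on }T)$ is $(2,2)$, $(3,2)$, $(3,3)$ in the first three rows of Theorem B respectively. In the last two rows it is $(4,4)$, and $F|_T$ has trace $\epsilon$ and determinant $-1$.*

*Proof.* If $\varphi^2L=L$, then $F^2\ell=p^{-2}\det(M)\ell=\ell$ and $\gamma_1\ne0$. This gives the first row.

Assume $\varphi^2L\ne L$, so that $|\epsilon|\le1$. Decompose orthogonally
$$W=W_+\oplus W_-\oplus W_0,\qquad\ell=\ell_++\ell_-+\ell_0,$$
where $W_0=\ker(F^2-\epsilon F+1)$. The projections are polynomials in $F$, so
$$T=k\ell_+\oplus k\ell_-\oplus k[F]\ell_0 .$$
Put $q_i=(\ell_i,\ell_i)$. By Lemma 3, $\ell_\pm=0$ exactly when $q_\pm=0$. Also $\ell_0\ne0$, since $F^2\ell\ne\ell$. The eigenvalues of $F$ on $W_0$ are distinct and different from $\pm1$, so over $K$ its eigenlines are the two isotropic lines. Thus $k[F]\ell_0$ is $W_0$ if $q_0\ne0$, and is an isotropic line if $q_0=0$.

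Since $\ell$ is isotropic and $F+F^{-1}=\epsilon$ on $W_0$,
$$q_++q_-+q_0=0,\qquad\gamma_1=q_+-q_-+\tfrac\epsilon2q_0,\qquad\gamma_2=q_++q_-+\left(\tfrac{\epsilon^2}2-1\right)q_0 .$$
Solving these equations and using (4) gives
$$[q_+:q_-:q_0]=\big[(2+\epsilon)(c+2p):(2-\epsilon)(c-2p):-4(c+\epsilon p)\big], \tag{5}$$
read as $[2+\epsilon:2-\epsilon:-4]$ when $c=\infty$. So $q_+,q_-,q_0$ vanish exactly at the three distinct values $c=-2p,\ 2p,\ -\epsilon p$ respectively. All the assertions follow. ∎

## 5. Proof of Theorem B

### Setup

The line $kw\subset\Lambda^2D$ has $t_H=t_N=1$, so $H$ acts on it by a character $\chi$. Since $(w,w)\ne0$, we have $\chi^2=\det$. From now on, $W$ denotes the representation $\Lambda^2D\otimes\chi^{-1}$. The group $H$ acts on it by isometries, its Frobenius is $F$, and
$$\mathrm{Fil}^2W=0,\qquad\mathrm{Fil}^1W=k\ell,\qquad\mathrm{Fil}^0W=\ell^\perp,\qquad\mathrm{Fil}^{-1}W=W .$$

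As $\varphi^{24}=p^{12}$, the group $H$ contains the scalars. Hence $\operatorname{Lie}H=k\oplus\mathfrak s$ with
$$\mathfrak s\subset\mathfrak{sl}(D)=\mathfrak{so}(W)=\Lambda^2W .$$
In this section, wedges are taken in the exterior algebra of $W$, and $x\wedge y$ acts on $W$ by $z\mapsto(y,z)x-(x,z)y$.

By (III), there is a splitting $D=L\oplus L'$ such that $H$ contains the torus $Z=\{\mathrm{diag}(s,s,t,t)\}$. Let $m$ span $\Lambda^2L'$, with $(\ell,m)=1$, and put $P=\langle\ell,m\rangle$. Then $Z$ acts on $\ell$, $m$ and $P^\perp$ by $s/t$, $t/s$ and $1$. Hence $\mathfrak s$ contains
$$h=\ell\wedge m,$$
which acts on $D$ as $\frac12\mathrm{diag}(1,1,-1,-1)$.

**Lemma 5.**

(a) *An $F$-stable subspace of $\mathrm{Fil}^0W$ or of $\mathrm{Fil}^0\Lambda^2W$ is $H$-stable and is killed by $\mathfrak s$.*

(b) *$T$ is $H$-stable, $\mathfrak s\subset\Lambda^2T$, and $P\subset T$.*

(c) *Every proper $H$-stable subspace of $T$ lies in $T^\perp$.*

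*Proof.* Since $F$ has finite order, $t_N=0$ on all the subspaces concerned.

(a) Such a subspace $U$ satisfies $0\le t_H(U)\le t_N(U)=0$. So it is a subobject with filtration concentrated in degree zero. Objects with this filtration and with $F^{24}=1$ are just the representations of $\mathbb Z/24$. Hence $H$ acts on $U$ through a finite group.

(b) Apply (a) to $T^\perp\subset\ell^\perp$. It follows that $T$ is $H$-stable and that $\mathfrak s$ kills $T^\perp$. The bivectors killing $T^\perp$ are those of $\Lambda^2T$. In particular $h\in\Lambda^2T$, so $P\subset T$.

(c) Such a subspace $U$ does not contain $\ell$, so $\mathrm{Fil}^1U=0$. Then $t_H(U)=0$ forces $U\subset\mathrm{Fil}^0W=\ell^\perp$. Being $F$-stable, $U$ is orthogonal to every $F^i\ell$. ∎

We now go through the cases of Proposition 4. Recall that in characteristic zero a connected subgroup of $\mathrm{GL}(D)$ is determined by its Lie algebra.

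### The case $\dim T=2$

Here $\mathfrak s=kh$, so $H^\circ=Z\cong\mathbf G_m^2$.

### The case $\dim T=3$

Let $U\subset T$ be the annihilator of $\mathfrak s$ under the perfect pairing $T\times\Lambda^2T\to\Lambda^3T$. It is $H$-stable, and it lies in $P$ because $h\in\mathfrak s$. By Lemma 5(c), $U\subset P\cap P^\perp=0$. Hence $\mathfrak s=\Lambda^2T$.

If $T$ is nondegenerate, then $\mathfrak s_K\cong\mathfrak{so}_3\cong\mathfrak{sl}_2$. The eigenvalues of $h$ show that $D_K$ is the sum of two standard representations. So $H^\circ_K\cong\mathrm{GL}_2$.

If $T$ has radical $ku$, then $\mathfrak s$ has basis $h,\ \ell\wedge u,\ m\wedge u$. The last two elements commute, since $u\perp T$. The torus $Z$ acts on them by $s/t$ and $t/s$, so they are nilpotent on $D$. They therefore exponentiate to a group $\mathbf G_a^2$ normalized by $Z$, and $H^\circ=\mathbf G_a^2\rtimes Z$ with the stated action.

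### The case $\dim T=4$

Now $T$ is nondegenerate, so it is an irreducible $H$-module by Lemma 5(c). Since $H^\circ$ is normal in $H$ and $h\ne0$, the $\mathfrak s_K$-module $T_K$ is semisimple and has no nonzero invariant vector.

We work over $K$. Recall that $\mathfrak{so}(T)=\mathfrak{sl}_2\times\mathfrak{sl}_2$, and that $T$ is the tensor product of the two standard representations. The isometry $F|_T$ normalizes $\mathfrak s$. It exchanges the two factors, since its determinant is $-1$.

*Suppose $\mathfrak s$ is not solvable.* Then it surjects onto one factor, hence onto both. By Goursat's lemma, it is either the whole product or the graph of an isomorphism. A graph would have an invariant vector in $T$, so $\mathfrak s=\mathfrak{sl}_2\times\mathfrak{sl}_2$.

A faithful four-dimensional representation of this algebra is the sum or the tensor product of the two standard ones. The tensor product has no invariant symplectic form, whereas $\mathfrak s$ preserves $\beta$. So $D_K$ is the sum, and $H^\circ_K\cong\mathrm{GL}_2\times_{\det}\mathrm{GL}_2$.

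*Suppose $\mathfrak s$ is solvable.* By Lie's theorem and semisimplicity, it is diagonalizable on $T$. It is larger than $Kh$, because $h$ kills $T\cap P^\perp\neq0$. So $\mathfrak s$ is a Cartan subalgebra of $\mathfrak{so}(T)$, and $H^\circ_K\cong\mathbf G_m^3$.

It remains to show that $\mathfrak s$ is solvable exactly when $\epsilon=0$ and $c=\infty$.

If $\mathfrak s$ is solvable, then $F$ permutes its four weight lines in $T$. Two of them are $K\ell$ and $Km$, with opposite weights. Since $\ell$ generates $T$ under $F$, the permutation is a $4$-cycle. Hence $\epsilon=\operatorname{tr}F|_T=0$. Since $F$ preserves pairs of opposite weights, $F\ell\in Km$ would give $F^2\ell\in K\ell$, which is false. So the weights of $\ell$ and $F\ell$ are not opposite. Thus $\gamma_1=0$, that is, $c=\infty$.

Conversely, let $\epsilon=0$ and $c=\infty$. Then $F^4=1$ and $(\ell,F^{\pm1}\ell)=0$, so $T$ is the orthogonal sum of $\langle\ell,F^2\ell\rangle$ and $\langle F\ell,F^3\ell\rangle$. Thus
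$$\mathfrak t=\langle\,\ell\wedge F^2\ell,\ F\ell\wedge F^3\ell\,\rangle$$
is an $F$-stable Cartan subalgebra of $\mathfrak{so}(T)$, defined over $k$. It lies in $\mathrm{Fil}^0\Lambda^2W$, because $\ell\in\mathrm{Fil}^1$, $F^2\ell\in\mathrm{Fil}^{-1}$ and $F\ell,F^3\ell\in\mathrm{Fil}^0$. By Lemma 5(a), $\mathfrak s$ centralizes $\mathfrak t$. So $\mathfrak s\subset\mathfrak t$, and $\mathfrak s$ is solvable. This proves Theorem B. ∎

In particular, $V_p(A)$ fails to be semisimple exactly in the second row of the table.

## 6. Complements

### The moduli description

Fix $|\epsilon|\le1$. We recover [C, Thm. 3]: *the invariant $c$ determines $D$, except that three classes have $c=-\epsilon p$ when $X^2+\epsilon pX+p^2$ splits over $k$. Over $K$, the map $c$ is a GIT quotient of $\mathrm{Gr}(2,4)$.* With Theorem B, this shows that $H^\circ_K\cong\mathrm{GL}_2\times_{\det}\mathrm{GL}_2$ for all but finitely many classes.

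The values $c=\infty,\pm2p$ were settled in §3. For the others we use Hilbert 90, as Chen does. Identify $L$ with the étale algebra $E=k[M]=k[X]/(X^2-cX+p^2)$. Then (1) says that $Nx=n\bar x$ for some $n\in E$ with $n\bar n=-(c+\epsilon p)$. Isomorphisms replace $n$ by $nz/\bar z$ with $z\in E^\times$. If $c\ne-\epsilon p$, there is at most one orbit by Hilbert 90. If $c=-\epsilon p$, there is the orbit $n=0$, and there are two more exactly when $E=k\times k$.

In an eigenbasis of $\varphi$ over $K$, the $q_i$ are nonzero multiples of the Plücker monomials $x_{12}x_{34}$, $x_{13}x_{24}$, $x_{14}x_{23}$. These generate the invariants of the diagonal torus of $\mathrm{SL}_4$, and the Plücker relation is $\sum q_i=0$. So (5) identifies $c$ with the GIT quotient by this torus. The common zero locus of the $q_i$ has codimension two, so it is the indeterminacy locus of $c$. By (4), its $k$-points are exactly the $\varphi$-stable planes.

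### Wintenberger's splitting

Chen also identifies Wintenberger's canonical splitting $D=L\oplus D_0$ and its type. The following shortens Chen's argument.

By [W, Introduction and Thm. 3.1.2], there are a grading $D=\bigoplus D_\xi$ by periodic functions $\xi:\mathbb Z\to\{0,1\}$, a graded lattice $\Gamma$, and $u,f\in\mathrm{GL}(\Gamma)$ such that:

- $L$ and $D_0$ are the sums of the $D_\xi$ with $\xi(0)=1$ and $\xi(0)=0$ respectively, and $fD_\xi=D_{\xi(\cdot+1)}$;
- $\varphi=puf$ on $L$, $\varphi=uf$ on $D_0$, and $(u-1)D\subset D_0\subset\ker(u-1)$;
- $\Gamma/p\Gamma$ has a filtration by graded subspaces, stable under $f$ and $u$, with $u$ trivial on the successive quotients.

The *type* is the set of $\xi$ with $D_\xi\ne0$.

**Claim.** *The type consists of the shifts of $\overline{10}$ if $c\in p\mathbb Z_p$, and of the shifts of $\overline{1100}$ otherwise. For each module in the list of Theorem A, $D_0=\langle e_3,e_4\rangle$.*

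*Proof.* A constant $\xi$ would give a $\varphi$-stable subspace of slope $0$ or a quotient of slope $1$. So, by counting dimensions, only the two stated types can occur.

In the first type, $D_0=\varphi L$, and $M/p=f^2|_L$ preserves a lattice. So $c\in p\mathbb Z_p$.

In the second type, $f$ permutes the four graded lines cyclically. The filtration of $\Gamma/p\Gamma$ is therefore trivial, and $u\equiv1\pmod p$. Let $y$ generate $\Gamma\cap D_{\overline{1001}}$, and put
$$(e_1,e_2,e_3,e_4)=(f^3y,\ y/p,\ fy,\ f^2y).$$
Then $L=\langle e_1,e_2\rangle$, $D_0=\langle e_3,e_4\rangle$, $\varphi e_2=e_3$ and $\varphi e_3=e_4$. Since $\operatorname{tr}\varphi=0$, we have $\varphi e_4=e_1-a'e_3$ for some $a'$. Cayley–Hamilton gives $\varphi e_1=-p^2e_2+re_4$ with $r=a'-\epsilon p$, and $u\equiv1$ gives $r\in p^2\mathbb Z_p$. So $c\notin p\mathbb Z_p$. Moreover the line $ke_2$ is intrinsic: it is $L\cap\varphi L$ if $r=0$, and otherwise it is the eigenline of $M$ whose eigenvalue has valuation at most $0$.

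This proves the assertion on types. It also gives $D_0=\langle\varphi e_2,\varphi^2e_2\rangle$ in the given basis of each listed $\nu$-module. The other listed modules have $c\in p\mathbb Z_p$, so $D_0=\varphi L$. The bound on $c$ is immediate except when $v(a)=v(b)+1\le0$. In that case the numerator of $c$ has valuation at least $2v(a)$, and its denominator has valuation $2v(a)-1$. ∎

## References

[C] M. Chen, *Monodromy groups of supersingular abelian surfaces over $\mathbb Q_p$*, arXiv:2511.22811.

[CF] P. Colmez and J.-M. Fontaine, *Construction des représentations $p$-adiques semi-stables*, Invent. Math. 140 (2000).

[DM] P. Deligne and J. S. Milne, *Tannakian categories*, in Lecture Notes in Math. 900, Springer, 1982.

[O] A. Ogus, *Supersingular K3 crystals*, Astérisque 64 (1979).

[P] R. Pink, *$\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford–Tate conjecture*, J. reine angew. Math. 495 (1998).

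[Se] J.-P. Serre, *Abelian $\ell$-adic representations and elliptic curves*, Benjamin, 1968.

[Sh] T. Shioda, *The period map of abelian surfaces*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 25 (1978).

[V1] M. Volkov, *A class of $p$-adic Galois representations arising from abelian varieties over $\mathbb Q_p$*, Math. Ann. 331 (2005).

[V2] M. Volkov, *Abelian surfaces with supersingular good reduction and non semisimple Tate module*, arXiv:2301.05564.

[W] J.-P. Wintenberger, *Un scindage de la filtration de Hodge pour certaines variétés algébriques sur les corps locaux*, Ann. of Math. 119 (1984).

[Za] Yu. G. Zarhin, *Hodge groups of K3 surfaces*, J. reine angew. Math. 341 (1983).

[Zi] P. Ziegler, *Graded and filtered fiber functors on Tannakian categories*, J. Inst. Math. Jussieu 14 (2015); arXiv:1111.1981.
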